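\documentclass{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The Jiang-Su algebra as a Fra\"iss\'e limit]{A short proof that the Jiang-Su algebra is a Fra\"iss\'e limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eagle, Farah, Hart, Kadets, Kalashnyk and Lupini that the prime dimension drop algebras with faithful diffuse traces form a Fra\"iss\'e class whose limit is the Jiang-Su algebra. Embeddings are obtained by linear interpolation between two quantile functions, and conjugating unitaries by a connectedness argument. We use no classification theorem, no approximate diagonalization, and no general existence theorem for Fra\"iss\'e limits.
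\end{abstract}
\maketitle

\section{Introduction}

Fra\"iss\'e's construction \cite{Fraisse} assembles a class of small structures with amalgamation into a single homogeneous one. Ben Yaacov \cite{BenYaacov} developed it for metric structures, and Eagle, Farah, Hart, Kadets, Kalashnyk and Lupini \cite{EFHKKL} brought it to operator algebras. Their main result, \cite[Theorem 4.7]{EFHKKL}, identifies the Jiang-Su algebra $\cZ$ of \cite{JiangSu} as the Fra\"iss\'e limit of the prime dimension drop algebras with faithful diffuse traces. Their proof takes place inside $\cZ$ and draws near amalgamation from Robert's classification theorem \cite{Robert}.

Masumoto \cite{Masumoto1} found an elementary proof, which he streamlined in \cite[\S 3]{Masumoto2}; this is the work closest to ours. He approximately diagonalizes homomorphisms between dimension drop algebras, solves a system of congruences to produce embeddings whose eigenvalue functions have small variation, and modifies these embeddings to preserve traces. He then compares eigenvalue functions and corrects the resulting unitary at the ends of the interval. The limit is supplied by a general theory of approximate isomorphisms. That theory is worked out in \cite{Masumoto3}, which points out a gap in the general existence theorem of \cite{EFHKKL} and repairs it by restricting homogeneity to a class of admissible embeddings. Ghasemi \cite{Ghasemi} showed that one can instead work directly with inductive sequences and intertwining.

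In this paper we keep the customary division into an existence and a uniqueness statement, and give each a shorter proof. Both are phrased in terms of one condition on a homomorphism: that it pull every trace back into a given neighbourhood of a faithful trace. For existence we join two finite-dimensional representations by a straight line, so the boundary conditions hold automatically. If the two quantile functions interlace, the resulting map preserves the Lebesgue trace exactly. For uniqueness we observe that the unitaries which align two representations form a connected set. A selection lemma then yields a continuous path of almost conjugating unitaries with the required endpoints. Eigenvalue functions and their variation never have to be tracked. The two statements give amalgamation, and also identify the limit, with homogeneity for all embeddings.

Several ingredients are borrowed. The normal form for representations underlies \cite{JiangSu} and \cite{Masumoto2}. The uniform distance between quantile functions is the optimal matching distance, used for unitary orbits in \cite{JSV}. A related explicit construction of embeddings appears in \cite{Sato}. Our selection lemma is an elementary case of graph approximation for set-valued maps (see \cite{Gorniewicz}), and the intertwining argument is Elliott's. Apart from textbook material we quote two results. One is the construction of $\cZ$, which serves as its definition. The other is the semiprojectivity of dimension drop algebras, used once, as in \cite[\S 2]{Rordam2004}, to move an embedding into a finite stage of an inductive limit.

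Section~\ref{S:Fraisse} fixes the terminology. Section~\ref{S:blocks} contains the existence and uniqueness statements, and in Section~\ref{S:Z} we deduce the main result, Theorem~\ref{T:main}. Section~\ref{S:future} raises a question about the scope of the method.

\section{Fra\"iss\'e classes of tracial C*-algebras}\label{S:Fraisse}

Algebras and homomorphisms are unital, homomorphisms preserve adjoints, and a \emph{trace} is a tracial state. The set $T(A)$ of traces on $A$ carries the weak* topology. We write $\tr$ for the normalized trace on $M_N=M_N(\mathbb C)$, $U(N)$ for the unitary group, and $\Ad u$ for the map $x\mapsto uxu^*$.

Our structures are pairs $(A,\tau)$ with $\tau\in T(A)$, and an \emph{embedding} is an injective trace-preserving homomorphism. Injectivity is automatic if the trace on the domain is faithful. The following notions are those of \cite[\S 2]{EFHKKL}.

\begin{defn}
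Let $\cK$ be a class of structures, each with a distinguished finite generating tuple. It is a \emph{Fra\"iss\'e class} if it has the following properties.
\begin{enumerate}
\item \emph{Joint embedding}: any two members of $\cK$ embed in a third.
\item \emph{Near amalgamation}: given embeddings $\phi_i\colon A\to B_i$ $(i=0,1)$ between members of $\cK$, a finite $F\subseteq A$ and $\eps>0$, there are $C\in\cK$ and embeddings $\psi_i\colon B_i\to C$ with $\|\psi_0\phi_0(f)-\psi_1\phi_1(f)\|<\eps$ for $f\in F$.
\item The \emph{weak Polish property}: for each $n$, the members with $n$ distinguished generators form a separable space under the pseudometric $d^{\cK}$. Here $d^{\cK}$ is the infimum of the distances between the images of the two tuples, over all embeddings into a common member of $\cK$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{$\cK$-structure} is the inductive limit of a sequence of members of $\cK$ and embeddings. A $\cK$-structure $M$ is a \emph{Fra\"iss\'e limit} of $\cK$ if it is
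\begin{enumerate}
\item \emph{universal}: each member of $\cK$ embeds in $M$; and
\item \emph{approximately homogeneous}: given $A\in\cK$, embeddings $\phi,\psi\colon A\to M$, a finite $F\subseteq A$ and $\eps>0$, some automorphism $\gamma$ of $M$ satisfies $\|\gamma\phi(f)-\psi(f)\|<\eps$ for $f\in F$.
\end{enumerate}
\end{defn}

\section{Dimension drop algebras}\label{S:blocks}

The \emph{dimension drop algebra}
\[
\cZ_{p,q}=\{f\in C([0,1],M_p\otimes M_q): f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\}
\]
is \emph{prime} if $\gcd(p,q)=1$. Let $h$ be its central element $h(t)=t1$. The algebra is generated by the finitely many elements $(1-h)(e\otimes1)$ and $h(1\otimes e')$, where $e,e'$ are matrix units. Throughout this section $A=\cZ_{p,q}$ is prime.

\subsection{Traces and representations}
The traces on a dimension drop algebra are the functionals $\tau_\mu(f)=\int\tr f(t)\,d\mu(t)$, for $\mu$ a probability measure on $[0,1]$. Such a trace is faithful exactly when $\mu$ has full support, and it is called \emph{diffuse} if $\mu$ has no atoms. We write $\lambda$ for the trace given by Lebesgue measure.

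The \emph{quantile function} of $\tau=\tau_\mu$ is $Q_\tau(x)=\min\{t\in[0,1]:\mu([0,t])\geq x\}$ for $0<x<1$, with $Q_\tau(0)=0$ and $Q_\tau(1)=1$. It is nondecreasing and carries Lebesgue measure to $\mu$, so
\begin{equation}\label{E:quantile}
\tau(f)=\int_0^1\tr f(Q_\tau(x))\,dx .
\end{equation}

\begin{fact}\label{F:quantile}
If $\tau\in T(A)$ is faithful, then $Q_\tau$ is continuous, and $\rho_j\to\tau$ in $T(A)$ implies $\|Q_{\rho_j}-Q_\tau\|_\infty\to0$.
\end{fact}

\begin{proof}
A jump of $Q_\tau$ would give an open interval of measure zero. Weak convergence of measures implies convergence of their quantile functions at each continuity point of the limit \cite[Lemma 21.2]{vdV}. Finally, monotone functions on $[0,1]$ that converge pointwise to a continuous function converge uniformly.
\end{proof}

For a representation $\pi\colon A\to M_N$ put $Q_\pi=Q_{\tr\circ\pi}$. This step function lists the eigenvalues of $\pi(h)$ in increasing order, on $N$ intervals of equal length. It is unchanged by amplification and by unitary conjugation.

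The irreducible representations of $A$ are the evaluations $\ev_t$ for $0<t<1$, together with $e_0\colon A\to M_p$ and $e_1\colon A\to M_q$, where $\ev_0=e_0\otimes1_q$ and $\ev_1=1_p\otimes e_1$. Since $p$ and $q$ are coprime, each $N$ can be written uniquely as
\[
N=ap+kpq+bq,\qquad 0\leq a<q,\quad 0\leq b<p,\quad k\in\mathbb Z,
\]
and $k>0$ if $N\geq 2pq$. When $k\geq0$, let $\Delta_N=\{t\in[0,1]^k:t_1\leq\dots\leq t_k\}$. The \emph{normal forms} of dimension $N$ are the representations
\[
\pi_t=e_0^{\oplus a}\oplus\ev_{t_1}\oplus\dots\oplus\ev_{t_k}\oplus e_1^{\oplus b}\qquad(t\in\Delta_N).
\]

\begin{lem}\label{L:normal}
\begin{enumerate}
\item Each representation $A\to M_N$ is unitarily equivalent to $\pi_t$ for exactly one $t\in\Delta_N$.
\item The map $t\mapsto Q_{\pi_t}$ is affine, and $\|Q_{\pi_t}-Q_{\pi_{t'}}\|_\infty=\max_i|t_i-t_i'|$.
\item For each $n$ there is $z\in U(Nn)$ such that $\Ad z^*\circ(\pi_t\otimes1_n)$ is a normal form for every $t\in\Delta_N$.
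\end{enumerate}
\end{lem}

\begin{proof}
Decompose a representation into irreducibles. Combine groups of $q$ copies of $e_0$ into $\ev_0$ and groups of $p$ copies of $e_1$ into $\ev_1$, as long as possible, and sort the summands. The result is a normal form. For $\pi_t\otimes1_n$ this is achieved by a permutation of the basis that does not depend on $t$, which gives (3). The eigenvalues of $\pi_t(h)$ are $0$ ($ap$ times), each $t_i$ ($pq$ times), and $1$ ($bq$ times). This gives (2) and the uniqueness in (1).
\end{proof}

\begin{defn}
Let $V\subseteq T(A)$. A homomorphism $\phi\colon A\to B$ is \emph{$V$-controlled} if $\rho\circ\phi\in V$ for all $\rho\in T(B)$.
\end{defn}

Consider homomorphisms $\phi\colon A\to B$ and $\theta\colon B\to C$. The composite $\theta\phi$ is $V$-controlled if $\phi$ is. It is also $V$-controlled if $\theta$ is $\phi^{-1}V$-controlled, where
\[
\phi^{-1}V=\{\rho\in T(B):\rho\circ\phi\in V\}.
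\]
If $V$ is a neighbourhood of $\sigma\circ\phi$, then $\phi^{-1}V$ is a neighbourhood of $\sigma$.

\subsection{Existence}

\begin{prop}\label{P:exist}
Let $\tau\in T(A)$ be faithful and let $V$ be a neighbourhood of $\tau$.
\begin{enumerate}
\item For all sufficiently large $m$ and $n$ there is a $V$-controlled homomorphism $A\to\cZ_{m,n}$.
\item For all sufficiently large multiples $m$ of $pq$ there is a $V$-controlled embedding $(A,\tau)\to(\cZ_{m,m+1},\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given representations $\alpha\colon A\to M_m$ and $\beta\colon A\to M_n$, write $\alpha\otimes1_n=\Ad v_0\circ\pi_t$ and $1_m\otimes\beta=\Ad v_1\circ\pi_{t'}$ with $t,t'\in\Delta_{mn}$. Join $v_0$ to $v_1$ by a path $(v_s)$ in $U(mn)$. Then
\[
\theta(f)(s)=v_s\,\pi_{(1-s)t+st'}(f)\,v_s^*
\]
defines a homomorphism $\theta\colon A\to\cZ_{m,n}$. By Lemma~\ref{L:normal}(2) and \eqref{E:quantile}, for every probability measure $\nu$ on $[0,1]$,
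\begin{equation}\label{E:line}
\tau_\nu(\theta(f))=\int_0^1\!\!\int_0^1\tr f\bigl((1-s)Q_\alpha(x)+sQ_\beta(x)\bigr)\,dx\,d\nu(s).
\end{equation}
Compare this with \eqref{E:quantile}. Since each $f\in A$ is uniformly continuous, $\theta$ is $V$-controlled as soon as $Q_\alpha$ and $Q_\beta$ are uniformly close enough to $Q_\tau$. It remains to choose $\alpha$ and $\beta$.

(1) For $N\geq2pq$ let $\alpha_N$ be the normal form of dimension $N$ with $t_i=Q_\tau(i/k)$. Up to an error $O(1/N)$, the number $\tr\alpha_N(f)$ is a Riemann sum for \eqref{E:quantile}. Thus $\tr\circ\alpha_N\to\tau$, and $Q_{\alpha_N}\to Q_\tau$ uniformly by Fact~\ref{F:quantile}. Take $\alpha=\alpha_m$ and $\beta=\alpha_n$.

(2) By Fact~\ref{F:quantile} and \eqref{E:quantile}, $\iota(f)=f\circ Q_\tau$ defines an embedding $(A,\tau)\to(A,\lambda)$. Replacing $V$ by $\iota^{-1}V$, we may assume that $\tau=\lambda$, so that $Q_\tau(x)=x$.

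Let $d=pq$, $m=ld$ and $n=m+1$. Write $d+1=cp+c'q$ with $1\leq c\leq q$; then $c'\geq1$ and $n=cp+(l-1)d+c'q$. Put
\[
x_j=\frac{cp+(j-1)d}{n}\quad(1\leq j\leq l),\qquad y_j=\frac jl\quad(0\leq j\leq l).
\]
Since $ny_j=jd+j/l$ and $1\leq cp\leq d$, these points interlace:
\[
0=y_0<x_1<y_1<\dots<x_l<y_l=1 .
\]
The representations
\[
\alpha=\ev_{x_1}\oplus\dots\oplus\ev_{x_l},\qquad
\beta=e_0^{\oplus c}\oplus\ev_{y_1}\oplus\dots\oplus\ev_{y_{l-1}}\oplus e_1^{\oplus c'}
\]
have dimensions $m$ and $n$. We have $Q_\alpha=x_j$ on $(y_{j-1},y_j)$ and $Q_\beta=y_j$ on $(x_j,x_{j+1})$, where $x_0=0$ and $x_{l+1}=1$. Hence, inside each of the $2l$ intervals $J$ into which the points cut $[0,1]$, the functions $Q_\alpha$ and $Q_\beta$ are constant, and their values are the two endpoints of $J$.

It follows that both functions are within $1/l$ of $Q_\tau$, so $\theta$ is $V$-controlled for large $l$. Moreover, when $\nu$ is Lebesgue measure, the points $x\in J$ contribute exactly $\int_J\tr f(t)\,dt$ to \eqref{E:line}. Summing over $J$ gives $\lambda\circ\theta=\lambda$.
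\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{L:select}
Let $G\subseteq\Omega\subseteq[0,1]\times U(N)$, with $G$ compact and $\Omega$ open. Suppose that each section $G_s=\{u:(s,u)\in G\}$ is nonempty and connected. Then any $u_0\in G_0$ and $u_1\in G_1$ are the endpoints of a continuous path $u\colon[0,1]\to U(N)$ whose graph lies in $\Omega$.
\end{lem}

\begin{proof}
For each $r\in[0,1]$ choose open sets $I_r\ni r$ and $W_r\supseteq G_r$ with $I_r\times W_r\subseteq\Omega$. Passing to the component that contains $G_r$, we may assume that $W_r$ is path connected. Since $G$ is compact, we may shrink $I_r$ so that $G_s\subseteq W_r$ for all $s\in I_r$.

Take $0=s_0<\dots<s_l=1$ such that each $[s_{j-1},s_j]$ lies in some $I_r$. Choose $u(s_j)\in G_{s_j}$, with $u(0)=u_0$ and $u(1)=u_1$. Then $u(s_{j-1})$ and $u(s_j)$ both belong to the corresponding $W_r$, and we join them there.
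\end{proof}

\begin{prop}\label{P:unique}
Let $\tau\in T(A)$ be faithful, $F\subseteq A$ finite, and $\eps>0$. There is an open neighbourhood $V$ of $\tau$ such that, for all $m,n$ and all $V$-controlled $\phi,\psi\colon A\to\cZ_{m,n}$, some unitary $u\in\cZ_{m,n}$ satisfies $\|u\phi(f)u^*-\psi(f)\|<\eps$ for $f\in F$.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\|f(x)-f(y)\|<\eps$ for $f\in F$ and $|x-y|<\delta$. By Fact~\ref{F:quantile} there is an open $V\ni\tau$ such that $\|Q_\rho-Q_\tau\|_\infty<\delta/2$ for all $\rho\in V$.

Let $\phi,\psi$ be $V$-controlled, and put $N=mn$, $\phi_s=\ev_s\circ\phi$ and $\psi_s=\ev_s\circ\psi$. Let $G$ consist of the pairs $(s,wv^*)$, with $v,w\in U(N)$, such that
\[
\phi_s=\Ad v\circ\pi_t\quad\text{and}\quad\psi_s=\Ad w\circ\pi_{t'}\qquad\text{for some }t,t'\in\Delta_N .
\]
These equations define a closed subset of $[0,1]\times U(N)^2\times\Delta_N^2$, so $G$ is compact. For fixed $s$ the points $t,t'$ exist and are unique, and $v,w$ range independently over cosets of the unitary groups of the commutants $\pi_t(A)'$ and $\pi_{t'}(A)'$. The unitary group of a finite-dimensional C*-algebra is connected, so $G_s$ is nonempty and connected.

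The traces $\tr\circ\phi_s$ and $\tr\circ\psi_s$ lie in $V$, so $\max_i|t_i-t'_i|<\delta$ by Lemma~\ref{L:normal}(2). For $u=wv^*$ and $f\in F$ we get
\[
\|u\phi_s(f)u^*-\psi_s(f)\|=\|\pi_t(f)-\pi_{t'}(f)\|<\eps .
\]
Thus $G$ lies in the open set $\Omega=\{(s,u):\|u\phi_s(f)u^*-\psi_s(f)\|<\eps\text{ for all }f\in F\}$.

At $s=0$ we can write $\phi_0=(\Ad v\circ\pi_r)\otimes1_n$ and $\psi_0=(\Ad w\circ\pi_{r'})\otimes1_n$ with $v,w\in U(m)$ and $r,r'\in\Delta_m$. With $z$ as in Lemma~\ref{L:normal}(3), the unitaries $(v\otimes1)z$ and $(w\otimes1)z$ witness that $wv^*\otimes1\in G_0$. So $G_0$ meets $M_m\otimes1$, and symmetrically $G_1$ meets $1\otimes M_n$. The path that Lemma~\ref{L:select} provides between two such elements is the required unitary in $\cZ_{m,n}$.
\end{proof}

\section{The Jiang-Su algebra}\label{S:Z}

From now on $\cK$ is the class of pairs $(\cZ_{p,q},\tau)$ with $\cZ_{p,q}$ prime and $\tau$ faithful and diffuse. The distinguished generators may be chosen arbitrarily.

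\begin{lem}\label{L:class}
$\cK$ is a Fra\"iss\'e class.
\end{lem}

\begin{proof}
By Proposition~\ref{P:exist}(2), any two members of $\cK$ embed in $(\cZ_{m,m+1},\lambda)\in\cK$ for a suitable $m$. This is joint embedding. It also gives the weak Polish property: there are countably many of these algebras, each is separable, and the distance between the images of two tuples in one of them bounds $d^{\cK}$.

For near amalgamation, let $\phi_i\colon(A,\tau)\to(B_i,\tau_i)$, $F$ and $\eps$ be given, and take $V$ from Proposition~\ref{P:unique}. For a suitable $m$, Proposition~\ref{P:exist}(2) gives $\phi_i^{-1}V$-controlled embeddings $\theta_i\colon(B_i,\tau_i)\to(\cZ_{m,m+1},\lambda)$ for $i=0,1$. Both maps $\theta_i\phi_i$ are $V$-controlled. Hence $\psi_0=\Ad u\circ\theta_0$ and $\psi_1=\theta_1$ are as required, for some unitary $u\in\cZ_{m,m+1}$.
\end{proof}

\begin{defn}
A C*-algebra $D$ is a \emph{monotracial limit} if it is the closure of the union of a chain $D_1\subseteq D_2\subseteq\cdots$ of unital subalgebras $D_j\cong\cZ_{p_j,q_j}$, all prime, and it has a unique trace $\tau_D$, which is faithful on each $D_j$.
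\end{defn}

Jiang and Su \cite[Propositions 2.5 and 2.8]{JiangSu} construct $\cZ$ as an inductive limit of prime dimension drop algebras along unital injective maps, and check that it is simple and has a unique trace. A trace on a simple algebra is faithful, so $\cZ$ is a monotracial limit. We need to know nothing else about it.

\begin{lem}\label{L:chain}
Let $D$ be a monotracial limit.
\begin{enumerate}
\item If $V$ is a neighbourhood of $\tau_D|_{D_i}$, then the inclusion $D_i\subseteq D_j$ is $V$-controlled for all large $j$.
\item $p_j\to\infty$ and $q_j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, for infinitely many $j$ there is $\rho_j\in T(D_j)$ with $\rho_j|_{D_i}\notin V$. Extend the $\rho_j$ to states on $D$. Any weak* cluster point is a trace on $D$ different from $\tau_D$.

(2) Restrict the representation $e_0$ of $D_j$ to $D_1$. By (1) and Fact~\ref{F:quantile}, the quantile functions of these restrictions converge uniformly to a continuous map onto $[0,1]$. The $j$th of them takes at most $p_j$ values on $(0,1)$, so $p_j\to\infty$. The same argument applies to $q_j$.
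\end{proof}

\begin{lem}\label{L:iso}
Any two monotracial limits $D$ and $E$ are isomorphic.
\end{lem}

\begin{proof}
We choose subchains $C_1\subseteq C_3\subseteq\cdots$ for $D$ and $C_2\subseteq C_4\subseteq\cdots$ for $E$, finite sets $F_l\subseteq C_l$, and homomorphisms $\gamma_l\colon C_l\to C_{l+1}$ such that
\begin{itemize}
\item[(a)] $F_l\subseteq F_{l+2}$, $\gamma_l(F_l)\subseteq F_{l+1}$, and the unions of the odd-numbered and of the even-numbered $F_l$ are dense in $D$ and in $E$, respectively;
\item[(b)] $\|\gamma_{l+1}\gamma_l(f)-f\|<2^{-l}$ for $f\in F_l$.
\end{itemize}
Start with any $C_1$ and $F_1$. Given $C_l$ and $F_l$, apply Proposition~\ref{P:unique} to the restriction to $C_l$ of the unique trace, the set $F_l$, and $\eps=2^{-l}$, obtaining $V_l$. By Proposition~\ref{P:exist}(1) and Lemma~\ref{L:chain}(2), there is a $V_l$-controlled $\gamma_l\colon C_l\to C_{l+1}$ whenever $C_{l+1}$ is far enough along its chain. If $l>1$, use Lemma~\ref{L:chain}(1) to take it so far that the inclusion $C_{l-1}\subseteq C_{l+1}$ is $V_{l-1}$-controlled. The map $\gamma_l\gamma_{l-1}$ is $V_{l-1}$-controlled as well, because $\gamma_{l-1}$ is. So, after conjugating $\gamma_l$ by a unitary, (b) holds for $l-1$. Now choose $F_{l+1}$ large enough for (a), securing density by the usual enumeration.

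This is an approximate intertwining (see \cite[\S 2.3]{Rordam2002}). Conditions (a) and (b) give $\|\gamma_{l+2}(f)-\gamma_l(f)\|<2^{1-l}$ for $f\in F_l$. Hence the odd-numbered and the even-numbered $\gamma_l$ converge pointwise to homomorphisms $D\to E$ and $E\to D$, and these are mutually inverse by (b).
\end{proof}

The range of an embedding into $\cZ$ need not lie in a member of the chain. To deal with this we use the following standard perturbation property. It follows from the semiprojectivity of $\cZ_{p,q}$ \cite[Theorem 6.2.2]{ELP} by \cite[Theorem 3.1]{Blackadar}.

\begin{fact}\label{F:stable}
If a C*-algebra $D$ is the closure of the union of a chain of unital C*-subalgebras $D_i$, then every homomorphism $\cZ_{p,q}\to D$ is a pointwise norm limit of homomorphisms each of which has its range in some $D_i$.
\end{fact}

\begin{lem}\label{L:homog}
Let $D$ be a monotracial limit and $(A,\tau)\in\cK$. Any two embeddings $\phi,\psi\colon(A,\tau)\to(D,\tau_D)$ are approximately unitarily equivalent.
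\end{lem}

\begin{proof}
Given $F$ and $\eps$, take the open set $V$ of Proposition~\ref{P:unique}. By Fact~\ref{F:stable} there are homomorphisms $\phi',\psi'\colon A\to D_i$, for some $i$, that are within $\eps$ of $\phi,\psi$ on $F$ and satisfy $\tau_D\circ\phi',\tau_D\circ\psi'\in V$. Then $(\phi')^{-1}V\cap(\psi')^{-1}V$ is a neighbourhood of $\tau_D|_{D_i}$. By Lemma~\ref{L:chain}(1), $\phi'$ and $\psi'$ are $V$-controlled as maps into $D_j$ for large $j$. Hence some unitary $u\in D_j$ satisfies $\|u\phi(f)u^*-\psi(f)\|<3\eps$ for $f\in F$.
\end{proof}

It remains to put the pieces together.

\begin{thm}\label{T:main}
The class $\cK$ is a Fra\"iss\'e class, and $(\cZ,\tau_{\cZ})$ is, up to isomorphism, its unique Fra\"iss\'e limit.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{L:class}, and $\cZ$ is approximately homogeneous by Lemma~\ref{L:homog}.

Let $(A_1,\tau_1)\in\cK$ be arbitrary. Using Proposition~\ref{P:exist}(2), recursively choose finite sets $F_i\subseteq A_i$ and embeddings $(A_i,\tau_i)\to(A_{i+1},\tau_{i+1})\in\cK$ that are $V_i$-controlled, where
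\[
V_i=\{\rho\in T(A_i):|\rho(f)-\tau_i(f)|<1/i\text{ for all }f\in F_i\}.
\]
Arrange that the $F_i$ increase and have dense union in the inductive limit $(D,\tau)$. Every trace on $D$ restricts to an element of $V_i$ for each $i$, and so equals $\tau$. Thus $D$ is a monotracial limit. By Lemma~\ref{L:iso} it is isomorphic to $\cZ$, and the isomorphism preserves the traces because they are unique. Therefore $(\cZ,\tau_{\cZ})$ is a $\cK$-structure in which $(A_1,\tau_1)$ embeds. This shows that it is a Fra\"iss\'e limit of $\cK$.

Finally, let $(M,\tau)$ be any Fra\"iss\'e limit of $\cK$, the inductive limit of a chain $(A_i)$ from $\cK$. Fix $\rho\in T(M)$, $f\in A_i$ and $\eps>0$. Proposition~\ref{P:exist}(2) gives an embedding $\theta\colon A_i\to C\in\cK$ such that $|\sigma(\theta(f))-\tau(f)|<\eps$ for all $\sigma\in T(C)$. By universality and homogeneity there is an embedding $\iota\colon C\to M$ with $\|\iota\theta(f)-f\|<\eps$. Taking $\sigma=\rho\circ\iota$ gives $|\rho(f)-\tau(f)|<2\eps$. Hence $\rho=\tau$, so $M$ is a monotracial limit, and $M\cong\cZ$ by Lemma~\ref{L:iso}.
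\end{proof}

\begin{rmk}
Diffuseness was never used. The same proof therefore applies to the larger class considered in \cite{Masumoto1,Masumoto2}, in which all faithful traces are allowed. Lemma~\ref{L:iso} also recovers the known characterization of $\cZ$ as the only simple monotracial C*-algebra that is the closed union of a unital chain of prime dimension drop algebras \cite{JiangSu,Masumoto2}.
\end{rmk}

\section{Future work}\label{S:future}

Section~\ref{S:blocks} rests on the fact that the unitary equivalence classes of representations of a given dimension form a convex set, and that a connected family of choices suffices over a one-dimensional base. The non-unital algebras $\mathcal W$ and $\mathcal Z_0$ were realized as Fra\"iss\'e limits of Razak blocks and generalized Razak blocks by Jacelon and Vignati \cite{JV}. These building blocks are also fibred over the interval, but their two endpoint conditions are linked.

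\begin{problem}
Can interpolation of quantile functions and Lemma~\ref{L:select} be adapted to give comparably short proofs of the results of \cite{JV}?
\end{problem}

\end{document}
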